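\documentclass[prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\STr}{\mathrm{STr}\,}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\tT}{\tilde{\Theta}}
\newcommand{\xo}{\mathrm{x}^0}

\begin{document}

\title{Quantum state spectrum and field theory of the multiple D$0$-brane system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the covariant quantization of a single D$0$-brane to the complete
$\kappa$-symmetric action proposed for $N$ D$0$-branes in ten dimensions. This
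action contains an arbitrary function $\cM$ of the $\mathrm{SU}(N)$ matrix
Hamiltonian. For every $N$, and for every $\cM$ which gives a regular constrained
system, we obtain anomaly-free superfield equations and solve them in terms of
the states of the matrix model. The solutions carry a unitary representation of
the type IIA super-Poincar\'e group. Together with the recent theorem on the
threshold bound state, this shows that the spectrum contains exactly one short
multiplet, a massive Kaluza-Klein mode of eleven-dimensional supergravity.

We also determine when the bosonic sector of the action agrees, up to canonical
transformations, with the open string effective action at order $\alpha'^2$. For
two branes of total mass $m$ it does so precisely when $m\cM'(0)=5/9$, which
excludes both functions proposed earlier. For three or more branes no function
gives agreement.
\end{abstract}

\maketitle
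\tableofcontents

\section{Introduction}

Dirichlet branes are the dynamical surfaces on which open strings end, and they
are the sources of the Ramond-Ramond fields \cite{Dbranes}. For one brane the
supersymmetric and $\kappa$-symmetric action has been known for thirty years
\cite{single}. Much less is known about $N$ nearly coincident branes. At low
energy they are described by $\mathrm{U}(N)$ super-Yang-Mills (SYM) theory
\cite{Witten}, which for D$0$-branes is the BFSS matrix model \cite{dWHN,BFSS}.
The first correction to the bosonic action is a symmetrized trace of four field
strengths \cite{F4,STr}. These descriptions refer to a static gauge, in which
ten-dimensional Lorentz symmetry is not manifest.

A Lorentz invariant, supersymmetric and $\kappa$-symmetric candidate for the
multiple D$0$-brane (mD$0$) action was constructed by Bandos and Sarraga
\cite{BS1,BS2}. It depends on an arbitrary positive function $\cM(\cH)$ of the
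SYM Hamiltonian $\cH$. Two choices have received special attention: a constant
\cite{B18}, and the function obtained in \cite{BS2} by reducing the
eleven-dimensional multiple M-wave action \cite{B12}. The construction raised two
problems. One is to quantize the model and find its field theory. The other is to
decide which $\cM$, if any, describes the D$0$-branes of string theory.

The first problem has been treated in two simplified settings. A
three-dimensional prototype with constant $\cM$ was quantized in \cite{BS3}; see
also \cite{thesis}. In ten dimensions Bandos, Sarraga and Tsulaia \cite{BST}
quantized the case $N=1$ and identified its spectrum with a massive Kaluza-Klein
multiplet of 11D supergravity. An earlier discussion of that case is
\cite{Kallosh}, and its amplitude and twistor descriptions were developed in
\cite{BT1,BT2}. We know of no quantization of the ten-dimensional action with
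$N\geq2$, and of no answer to the second problem.

In Sec.~\ref{sec:quant} we quantize the ten-dimensional action for all $N$. The
only restriction on $\cM$ is that the mass of the system should have a positive
derivative with respect to $\cH$. This restriction is also necessary for the
constrained system to be regular (Appendix~\ref{app:reg}). In
Sec.~\ref{sec:spec} we construct the super-Poincar\'e generators and describe the
spectrum. In Sec.~\ref{sec:string} we solve the second problem in the bosonic
sector at order $\alpha'^2$. For $N=2$ the solution rests on an identity which
does not refer to the mD$0$ action: the $\mathrm{SU}(2)$ symmetrized $F^4$ term
equals $\frac5{36}\cH^2$ plus a time derivative.

Several ingredients come from earlier work. Our coordinate basis generalizes that
of \cite{BST}, and the classical mass function was found in \cite{BS2}. The
representation at which we arrive is a supersymmetric instance of the
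Bakamjian-Thomas construction in Dirac's point form \cite{BakTh}. The spectral
theorems on the BFSS Hamiltonian \cite{dWLN,OA1,OA2} are quoted, and are used
only in Sec.~\ref{sec:mult}. Replacing a Hamiltonian by a function of itself is
familiar from one-dimensional $T\bar T$ deformations \cite{TT}, and analogues of
the non-Abelian Born-Infeld action were obtained from $T\bar T$ in \cite{BFS}.

\section{The mD$0$ system in spinor moving frame formulation. Classical
mechanics and quantization}
\label{sec:quant}

\subsection{The action in the central coordinate basis}

The center of mass moves in flat type IIA superspace with coordinates
$(x^\mu,\theta^{1\alpha},\theta^2_\alpha)$ and mostly minus metric. It carries a
spinor moving frame $v_\alpha{}^q\in\mathrm{Spin}(1,9)$, with inverse
$v_q{}^\alpha$, and the associated vector frame $(u^0_\mu,u^i_\mu)$. The indices
$i=1,\dots,9$ and $q=1,\dots,16$ are acted on by a $\mathrm{Spin}(9)$ gauge
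group with real symmetric Dirac matrices $\gamma^i$. The Cartan forms are
$\Omega^i=u^0_\mu\dd u^{\mu i}$ and $\Omega^{ij}=u^i_\mu\dd u^{\mu j}$, and the
covariant derivative is
\begin{equation}
\D V^i=\dd V^i-\Omega^{ij}V^j,\qquad
\D\psi_q=\dd\psi_q-\tfrac14\Omega^{ij}(\gamma^{ij}\psi)_q .
\end{equation}
We need the following properties of the frame \cite{BS1}:
\begin{align}
&u^0_\mu\sigma^\mu_{\alpha\beta}=v_\alpha{}^qv_\beta{}^q,\qquad
u^0_\mu\tilde\sigma^{\mu\alpha\beta}=v_q{}^\alpha v_q{}^\beta,\label{uvv}\\
&\dd u^0_\mu=u^i_\mu\Omega^i,\qquad
\D v_\alpha{}^q=\tfrac12\Omega^i\gamma^i_{qp}v_\alpha{}^p,\qquad
\D v_q{}^\alpha=-\tfrac12\Omega^i\gamma^i_{qp}v_p{}^\alpha.\label{Dv}
\end{align}
The supersymmetric one-forms are
\begin{equation}
\Pi^\mu=\dd x^\mu-i\dd\theta^1\sigma^\mu\theta^1
-i\dd\theta^2\tilde\sigma^\mu\theta^2,\qquad
E^1_q=\dd\theta^{1\alpha}v_\alpha{}^q,\qquad
E^2_q=\dd\theta^2_\alpha v_q{}^\alpha .
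\end{equation}

The relative motion is described by traceless Hermitian $N\times N$ matrices,
bosonic $X^i,P^i$ and fermionic $\Psi_q$. On these $\D$ also contains the
commutator with an $\mathrm{SU}(N)$ gauge field $\mathbb A$. We define
\begin{align}
\cH&=\tfrac12\tr P^iP^i-\tfrac1{64}\tr[X^i,X^j]^2
-2\,\tr(X^i\,\Psi\gamma^i\Psi),\qquad \cK=\tr P^iX^i,\label{H}\\
i\nu_q&=\tr\!\left(-4i(\gamma^i\Psi)_qP^i
+\tfrac12(\gamma^{ij}\Psi)_q[X^i,X^j]\right).\label{nu}
\end{align}
The model depends on a mass $m>0$ and on a smooth positive function $\cM$ on
$[0,\infty)$. They enter through
\begin{equation}\label{defs}
\Delta=\frac{2\cH}{\cM(\cH)},\qquad \fM=m+\Delta,\qquad
\cN_q=\frac{\nu_q}{\sqrt{2\cM(\cH)}} .
\end{equation}
We use the coupling constant $\mu$ of \cite{BS1} as the unit of mass. The
Lagrangian one-form of that paper then reads
\begin{equation}\label{L}
\mathcal L=\fM\,\Pi^\mu u^0_\mu-im(\dd\theta^1\theta^2-\theta^1\dd\theta^2)
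+\tr(P^i\D X^i+4i\Psi_q\D\Psi_q)-\cK\,\dd\ln\cM+i(E^1_q-E^2_q)\cN_q .
\end{equation}
For $N=1$ the matrices are absent and this is the D$0$-brane Lagrangian of
\cite{BST}. The two choices mentioned in the Introduction are
\begin{equation}\label{choices}
\cM=m,\quad \fM=m+\frac{2\cH}m\qquad\text{and}\qquad
\cM=\frac m2+\sqrt{\frac{m^2}4+\cH},\quad \fM=\sqrt{m^2+4\cH}.
\end{equation}

We call $\cM$ \emph{regular} if
\begin{equation}\label{reg}
\fM'(E)=\frac{2\left(\cM(E)-E\cM'(E)\right)}{\cM(E)^2}>0
\qquad\text{for all }E\geq0 ,
\end{equation}
and we assume this from now on. The inequality always holds for small $E$, and
both functions in \eqref{choices} are regular. Appendix~\ref{app:reg} shows that,
for $N\geq2$, the rank of the presymplectic form is not constant when
\eqref{reg} fails.

\subsection{The analytical coordinate basis}

The term $\cK\,\dd\ln\cM$ makes the momentum conjugate to $X^i$ a nonlinear
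function of all the matrices. We now absorb it into the time coordinate. Set
\begin{equation}\label{f}
\varphi=\frac{\cM'}{\cM\,\fM'}\,\cK .
\end{equation}
Since $\cM$ and $\fM$ are functions of the same variable $\cH$,
\begin{equation}\label{shift}
-\cK\,\dd\ln\cM=-\varphi\,\dd\fM=\fM\,\dd\varphi-\dd(\fM\varphi).
\end{equation}

Next let $\theta^1_q=\theta^{1\alpha}v_\alpha{}^q$ and
$\theta^2_q=\theta^2_\alpha v_q{}^\alpha$, and put
$\Theta=\theta^1+\theta^2$, $\tT=\theta^1-\theta^2$. Eq.~\eqref{Dv} gives
\begin{equation}\label{EE}
E^1+E^2=\D\Theta-\tfrac12\Omega^i\gamma^i\tT,\qquad
E^1-E^2=\D\tT-\tfrac12\Omega^i\gamma^i\Theta,\qquad
u^0_\mu\dd x^\mu=\dd(x\cdot u^0)-(x\cdot u^i)\Omega^i .
\end{equation}
By \eqref{uvv}, the first two terms of \eqref{L} are equal to
\begin{equation}
\fM\,u^0_\mu\dd x^\mu+\tfrac i2(\fM+m)\,\Theta_q(E^1_q+E^2_q)
+\tfrac i2(\fM-m)\,\tT_q(E^1_q-E^2_q).
\end{equation}
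We insert \eqref{EE} here and in the last term of \eqref{L}, use
$\tT\gamma^i\Theta=-\Theta\gamma^i\tT$, and collect the coefficient of
$\Omega^i$. This leads to the variables
\begin{equation}\label{an}
\xo=x\cdot u^0+\varphi,\qquad
\xi^i=-\fM\,x\cdot u^i-\tfrac{im}2\Theta\gamma^i\tT-\tfrac i2\Theta\gamma^i\cN,
\qquad \chi_q=\sqrt{\fM+m}\;\Theta_q .
\end{equation}
Because $\Theta_q\Theta_q=0$, we have $\chi\D\chi=(\fM+m)\Theta\D\Theta$ although
$\fM$ is not constant. Therefore
\begin{equation}\label{Lan}
\mathcal L=\fM\,\dd\xo+\xi^i\Omega^i+\tfrac i2\chi_q\D\chi_q
+\tr(P^i\D X^i+4i\Psi_q\D\Psi_q)
+i\D\tT_q\left(\cN_q-\tfrac12\Delta\tT_q\right)-\dd(\fM\varphi).
\end{equation}

No equation of motion or constraint was used. At fixed frame and matrices the
map $(x^\mu,\theta^1,\theta^2)\mapsto(\xo,\xi^i,\chi,\tT)$ is triangular, and it
is globally invertible because $\fM\geq m>0$. The function $\fM\varphi$ is
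super-Poincar\'e invariant, so the last term of \eqref{Lan} can be dropped without
changing the Noether charges.

For a single brane $\Delta=\cN_q=0$, and $\tT$ disappears from the Lagrangian as
in \cite{BST}. For $N\geq2$ it remains, but only in the combination shown.

\subsection{Hamiltonian formalism}

The Lagrangian \eqref{Lan} is in first order form. The variable $\xi^i$ is the
covariant momentum associated with $\Omega^i$, the matrix $P^i$ is conjugate to
$X^i$, and $\chi$ and $\Psi$ are self-conjugate. We expand the matrices in a basis
with $\tr T_aT_b=\delta_{ab}$ and $[T_a,T_b]=if_{abc}T_c$. We write
$[\,\cdot\,,\cdot\,\}$ for $i$ times the graded Dirac bracket, so that the same
formulae will hold for operators. With $p_{\mathrm x}$ and $\pi_q$ the momenta of
$\xo$ and $\tT_q$,
\begin{equation}\label{CCR}
\begin{gathered}
{}[X^{ia},P^{jb}\}=i\delta^{ij}\delta^{ab},\qquad
[\Psi^a_q,\Psi^b_p\}=\tfrac18\delta^{ab}\delta_{qp},\qquad
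[\chi_q,\chi_p\}=\delta_{qp},\\
[\xo,p_{\mathrm x}\}=i,\qquad [\pi_q,\tT_p\}=-i\delta_{qp}.
\end{gathered}
\end{equation}
The remaining constraints are
\begin{align}
\mathcal C&=p_{\mathrm x}-\fM\approx0, &
\nabla_q&=i\pi_q+\cN_q-\tfrac12\Delta\tT_q\approx0,\label{con1}\\
G^a&=f_{abc}(X^{ib}P^{ic}-4i\Psi^b_q\Psi^c_q)\approx0, &
\mathcal J^{ij}&\approx0.\label{con2}
\end{align}
The Gauss law comes from the Lagrange multiplier $\mathbb A$. The constraint
$\mathcal J^{ij}$ comes from the covariant momentum of $\Omega^{ij}$, a form which
enters \eqref{Lan} only through $\D$. After a multiple of $\nabla_q$ is added, it
generates the simultaneous $\mathrm{Spin}(9)$ rotation of the frame and of all
the other variables.

The $\nu_q$ are the SYM supercharges (Appendix~\ref{app:sym}). They obey
\begin{equation}\label{alg}
[\nu_q,\nu_p\}=4\cH\,\delta_{qp}-\gamma^i_{qp}X^{ia}G^a,\qquad
[\cH,\nu_q\}\propto\Psi^a_qG^a .
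\end{equation}
On the Gauss constraint surface every function of $\cH$ thus commutes with
$\nu_q$, and
\begin{equation}\label{NN}
[\cN_q,\cN_p\}\approx\Delta\,\delta_{qp},\qquad
[\nabla_q,\nabla_p\}\approx\Delta\delta_{qp}-\Delta\delta_{qp}=0,\qquad
[\mathcal C,\nabla_q\}\approx0 .
\end{equation}
All the constraints are covariant under $\mathrm{SU}(N)\times\mathrm{Spin}(9)$,
so they are all of the first class. The constraints $\mathcal C$ and $\nabla_q$
generate reparametrizations and $\kappa$-symmetry. They are solved for
$p_{\mathrm x}$ and $\pi_q$, so the Lorentz invariant conditions
\begin{equation}\label{gauge}
\xo=0,\qquad\tT_q=0
\end{equation}
fix these symmetries with a constant Faddeev-Popov determinant.

\subsection{Quantization and the superfield equations}

Let $\cS$ be the 256-dimensional irreducible Clifford module of the $\chi_q$, and
$\mathcal F_N$ that of the $\Psi^a_q$. Tensor products are graded. We impose the
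Gauss law first, by working in the space of singlets
\begin{equation}
\cV_N=\left[L^2(\mathbb R^{9(N^2-1)})\otimes\mathcal F_N\right]^{\mathrm{SU}(N)},
\qquad \cV_1=\mathbb C .
\end{equation}

The expressions \eqref{H} and \eqref{nu} for $\cH$ and $\nu_q$ have no ordering
ambiguity. On $\cV_N$ they define self-adjoint operators with $\cH\geq0$. Our
quantization prescription is to define $\fM$, $\Delta$ and $\cM^{-1/2}$ by the
spectral theorem. These operators commute with $\nu_q$, so the order of the
factors in $\cN_q$ does not matter.

We let the operators act on \emph{vectors of bounded energy}, by which we mean the
union of the spectral subspaces $\cH\leq E$. This is a dense invariant domain, on
which \eqref{NN} holds as a set of operator identities
(Appendix~\ref{app:sym}). Hence the constraint algebra has no anomaly.

The state vector is a superfield $\Xi(\xo,\tT,v)$ with values in
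$\cS\otimes\cV_N$. The quantum constraints are the equations of mD$0$ field
theory:
\begin{equation}\label{FT}
\left(-i\frac{\partial}{\partial\xo}-m-\frac{2\cH}{\cM(\cH)}\right)\Xi=0,\qquad
\left(\frac{\partial}{\partial\tT_q}+\frac{\nu_q}{\sqrt{2\cM(\cH)}}
-\frac{\cH}{\cM(\cH)}\,\tT_q\right)\Xi=0,\qquad
\mathcal J^{ij}\,\Xi=0 .
\end{equation}
To solve them we introduce the $\mathrm{Spin}(9)$ invariant operator
\begin{equation}
\mathcal U=\exp\left(i\fM\,\xo-\tT_q\cN_q\right),
\end{equation}
which is invertible and polynomial in $\tT$. With
$\partial_q=\partial/\partial\tT_q$, Eq.~\eqref{NN} gives
\begin{equation}\label{comm}
[\tT\cN,\partial_q]=-\cN_q,\qquad [\tT\cN,\cN_q]=\Delta\tT_q,\qquad
[\tT\cN,\Delta\tT_q]=0 .
\end{equation}
The conjugation series therefore terminates, and
\begin{equation}
\mathcal C=\mathcal U\,(-i\partial_{\xo})\,\mathcal U^{-1},\qquad
\nabla_q=\mathcal U\,\partial_q\,\mathcal U^{-1}.
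\end{equation}

It follows that the general solution of \eqref{FT} is
\begin{equation}\label{sol}
\Xi(\xo,\tT,v)=e^{i\fM\xo}\,e^{-\tT_q\cN_q}\,\Phi(v),\qquad
\Phi(vk)=\rho(k)^{-1}\Phi(v)\quad\text{for }k\in\mathrm{Spin}(9).
\end{equation}
Here $\rho$ is the unitary representation of $\mathrm{Spin}(9)$ on
$\cS\otimes\cV_N$ which rotates $\chi$ and the matrices. The norm of $\Phi(v)$
depends only on $u^0$, and we define
\begin{equation}\label{norm}
\|\Xi\|^2=\int\dd\varsigma(u^0)\,\|\Phi(v)\|^2_{\cS\otimes\cV_N},
\end{equation}
where $\dd\varsigma$ is the invariant measure on the hyperboloid
$\mathrm{Spin}(1,9)/\mathrm{Spin}(9)$. The physical Hilbert space is the
completion in this positive norm. Since $\Phi$ is the value of $\Xi$ on the slice
\eqref{gauge}, quantization in that gauge gives the same space.

The link with the on-shell superfield of \cite{BST} is as follows. The internal
harmonics used there split $\chi_q$ into eight creation and eight annihilation
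operators, and so identify $\cS$ with the polynomials in eight Grassmann variables
$\Theta^A$. Then $\Phi$ has the same expansion as the D$0$-brane superfield, but
each component is now a vector in $\cV_N$. We impose no reality condition on
$\Phi$, since it belongs to a complex Hilbert space.

\section{Quantum state spectrum of the mD$0$ system}
\label{sec:spec}

\subsection{Super-Poincar\'e generators}

The coordinate $x^\mu$ enters \eqref{L} only through $\fM u^0_\mu\dd x^\mu$, so
the Noether momentum is
\begin{equation}\label{p}
p_\mu=\fM\,u^0_\mu .
\end{equation}
In the analytical basis every variable except $v$ is Lorentz invariant. The
Lorentz group thus acts by $\Phi(v)\mapsto\Phi(g^{-1}v)$, which is unitary for
the norm \eqref{norm}.

Rigid supersymmetry acts by $\delta\theta^{1,2}=\epsilon^{1,2}$ and
$\delta x^\mu=i\theta^1\sigma^\mu\epsilon^1+i\theta^2\tilde\sigma^\mu\epsilon^2$.
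It changes \eqref{L} by $\dd B$ with
$B=im(\epsilon^1\theta^2+\epsilon^2\theta^1)$. The Noether charge is obtained by
replacing differentials in $\mathcal L$ by variations and subtracting $B$. The
result is $-i(\epsilon^{1\alpha}Q^1_\alpha+\epsilon^2_\alpha Q^{2\alpha})$, where
\begin{align}
Q^1_\alpha&=v_\alpha{}^q\left(2\fM\theta^1+2m\theta^2-\cN\right)_q
=v_\alpha{}^q\left(\sqrt{\fM+m}\,\chi-(\cN-\Delta\tT)\right)_q,\\
Q^{2\alpha}&=v_q{}^\alpha\left(2\fM\theta^2+2m\theta^1+\cN\right)_q
=v_q{}^\alpha\left(\sqrt{\fM+m}\,\chi+(\cN-\Delta\tT)\right)_q .
\end{align}
By \eqref{comm}, $\cN_q-\Delta\tT_q=\mathcal U\cN_q\mathcal U^{-1}$, while $\chi$
and $\fM$ commute with $\mathcal U$. The supercharges therefore preserve the
solutions \eqref{sol}, and they act on $\Phi$ as
\begin{equation}\label{Q}
Q^1_\alpha=v_\alpha{}^q\left(\sqrt{\fM+m}\,\chi_q-\cN_q\right),\qquad
Q^{2\alpha}=v_q{}^\alpha\left(\sqrt{\fM+m}\,\chi_q+\cN_q\right).
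\end{equation}
From \eqref{uvv}, \eqref{NN} and $\Delta=\fM-m$ we find
\begin{equation}\label{IIA}
\{Q^1_\alpha,Q^1_\beta\}=2p_\mu\sigma^\mu_{\alpha\beta},\qquad
\{Q^{2\alpha},Q^{2\beta}\}=2p_\mu\tilde\sigma^{\mu\alpha\beta},\qquad
\{Q^1_\alpha,Q^{2\beta}\}=2m\,\delta_\alpha{}^\beta,\qquad [p_\mu,Q]=0 .
\end{equation}

Consider the functions $\Phi$ with support in a fixed compact set and energy
below a fixed bound. The operators \eqref{p} and \eqref{Q} preserve each such
subspace, and are bounded and symmetric on it. They are thus essentially
self-adjoint on the union of these subspaces, which is dense and Lorentz
invariant. Their Lorentz covariance is manifest.

We conclude that \emph{for every $N$ and every regular $\cM$ the physical states
carry a unitary representation of the type IIA super-Poincar\'e group with central
charge $m$. The space of states at rest is $\cS\otimes\cV_N$, and the mass
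operator is $m+2\cH/\cM(\cH)$.}

The translated wave function $\Phi(x,v)=e^{ip\cdot x}\Phi(v)$ obeys
$(\Box+\fM^2)\Phi=0$. For the second choice in \eqref{choices} this is the second
order differential equation
\begin{equation}
\left(\Box+m^2+4\cH\right)\Phi=0
\end{equation}
on spacetime enlarged by the matrix coordinates.

\subsection{Short and long supermultiplets}
\label{sec:mult}

Since $\cH$ commutes with all the generators, we can treat $\ker\cH$ and its
orthogonal complement separately.

On $\ker\cH$ we have $\nu_q=0$, because $\nu_q^2=2\cH$ for each $q$. Then $\fM=m$
and \eqref{Q} reduces to the supercharges of one D$0$-brane of mass $m$. The
module $\cS=\mathbf{44}\oplus\mathbf{84}\oplus\mathbf{128}$ supplies the
components $h^{ij}$, $A^{ijk}$ and $\psi^i_q$. As shown in \cite{BST}, these
parametrize the solutions of the Fierz-Pauli, three-form Proca and massive
Rarita-Schwinger equations of a Kaluza-Klein mode of 11D supergravity. For
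example,
\begin{equation}
h_{\mu\nu}(x)=\mathrm{Re}\int\dd\varsigma(u^0)\,e^{im\,x\cdot u^0}\,
u^i_\mu u^j_\nu\,h^{ij}(v).
\end{equation}

On $(\ker\cH)^\perp$ the operators $\lambda_q=\nu_q/(2\sqrt{\cH})$ are bounded
and obey $\{\lambda_q,\lambda_p\}=\delta_{qp}$. They generate the algebra of
$256\times256$ matrices, so $(\ker\cH)^\perp=\cS'\otimes\mathcal R_N$ with
$\cS'\cong\cS$. This is the usual multiplet structure of the matrix model; see
e.g.\ \cite{BL}. The Hamiltonian commutes with the $\lambda_q$ and so acts on
$\mathcal R_N$ alone. The same is true of a rotation multiplied by the inverse of
its action on $\cS'$, which defines a representation of $\mathrm{Spin}(9)$ on
$\mathcal R_N$.

In this sector $\cN_q=\sqrt{\fM-m}\,\lambda_q$, so the 32 supercharges \eqref{Q}
act irreducibly on $\cS\otimes\cS'$. An irreducible representation
$R\subset\mathcal R_N$ of energy $E>0$ therefore gives a long multiplet with
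\begin{equation}\label{long}
\text{mass }\ m+\frac{2E}{\cM(E)},\qquad
\text{spin content }\
(\mathbf{44}\oplus\mathbf{84}\oplus\mathbf{128})^{\otimes2}\otimes R .
\end{equation}
The continuous spectrum of $\cH$ gives a direct integral of such multiplets.

By Appendix~\ref{app:sym}, $\cH$ is a positive multiple of the $\mathrm{SU}(N)$
BFSS Hamiltonian. We can thus apply three results on that operator. The last two
are recent preprints.
\begin{enumerate}
\item For $N\geq2$ its spectrum is $[0,\infty)$ \cite{dWLN}. The mass spectrum of
the mD$0$ system is therefore the closure of $\fM([0,\infty))$, which is
$[m,\infty)$ for both choices in \eqref{choices}.
\item For every $N\geq2$ its kernel in $\cV_N$ is one-dimensional and consists of
bosonic $\mathrm{Spin}(9)$ singlets \cite{OA1}; for earlier index computations
see \cite{index}. Hence \emph{the mD$0$ spectrum contains exactly one short
multiplet, and it is the multiplet of \cite{BST} with mass $m$.}
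\item For $N=2$ it has infinitely many positive eigenvalues, tending to infinity
\cite{OA2}; see also \cite{BL}. The two-brane spectrum therefore contains
infinitely many long multiplets \eqref{long} of sharp mass.
\end{enumerate}

The Kaluza-Klein modes of mass $2m_0,3m_0,\dots$, where $m_0$ is the mass of one
brane, were discussed in the conclusions of \cite{BST}. Setting $m=Nm_0$ in the
second statement identifies the $N$-th mode with the unique BPS multiplet of the
quantized $N$-brane action, in accordance with the expectation of \cite{Witten}.

\section{The function $\cM$ and the open string effective action}
\label{sec:string}

\subsection{Formulation of the problem}

Quantum consistency has put no restriction on a regular $\cM$, so a choice must be
made by comparison with string theory. In this section the fermions are set to
zero and the theory is classical. In the rest frame we may take $v=1$, and then
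\eqref{Lan} describes canonical matrices $(X^i,P^i)$, subject to the Gauss law,
with Hamiltonian
\begin{equation}\label{Mexp}
\fM=m+\frac{2}{\cM(0)}\,\cH-\frac{2\cM'(0)}{\cM(0)^2}\,\cH^2+\dots\,.
\end{equation}
Only small $\cH$ is involved here. As \eqref{reg} always holds in that region,
this section applies to every smooth positive $\cM$.

Through order $\alpha'^2$, and up to field redefinitions, the tree level
effective Lagrangian of $N$ D$0$-branes is the expansion of
$-m_0\,\STr\sqrt{-\det(\eta+F)}$ to fourth order in $F$ \cite{F4,STr}. In terms of
the $\mathrm{U}(N)$ matrix coordinates $Z^i$,
\begin{equation}
F_{0i}=e_i=\D_tZ^i,\qquad F_{ij}=-\frac{i}{2\pi\alpha'}[Z^i,Z^j].
\end{equation}
Under the symmetrized trace these can be treated as commuting. From now on $F$
denotes the $9\times9$ block $F_{ij}$, and $\beta^2=\frac12F_{ij}F_{ij}$. The
argument of the square root equals $\det(1+F)\,[1-e^T(1+F)^{-1}e]$. Expanding it
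gives
\begin{align}
L&=-Nm_0+\frac{m_0}2\tr(e^2-\beta^2)+m_0\,\STr\ell(e,F)+\dots,\\
\ell(e,F)&=\tfrac18\left[(e^2+\beta^2)^2-4|Fe|^2
+F_{ij}F_{jk}F_{kl}F_{li}-2\beta^4\right].\label{ell}
\end{align}

To first order, the correction to the Hamiltonian is minus the correction to the
Lagrangian. We set the total momentum to zero, and write the traceless parts of
$Z^i$ and of its momentum as $cX^i$ and $P^i/c$, with $c^3=\pi\alpha'/(2m_0)$.
The rest energy becomes
\begin{equation}\label{Mstr}
\fM_{\rm string}=Nm_0+a\,\cH-\frac{a^2}{m_0}\,\Lambda+\dots,\qquad
a=\frac1{m_0c^2},\qquad
\Lambda=\STr\ell\left(P^i,-\tfrac i4[X^i,X^j]\right).
\end{equation}
Agreement with \eqref{Mexp} at the SYM level fixes $m=Nm_0$ and $\cM(0)=2/a$.

The next terms need only agree up to a canonical transformation of order
$\alpha'^2$. Such a transformation adds to the Hamiltonian the Poisson bracket of
its generator with $a\cH$. Agreement at order $\alpha'^2$ thus means that, on the
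Gauss constraint surface,
\begin{equation}\label{match}
\Lambda=\zeta\,\cH^2+\{W,\cH\}_{\rm PB},\qquad \zeta=\tfrac12m_0\cM'(0),
\end{equation}
for some smooth gauge invariant function $W(X,P)$.

To evaluate $\Lambda$ we use the identity $\tr Z^4=\frac12(\tr Z^2)^2$, valid for
traceless $2\times2$ and $3\times3$ matrices. By polarization,
\begin{equation}\label{gauss}
\STr(T_aT_bT_cT_d)=\tfrac16(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}
+\delta_{ad}\delta_{bc})=\tfrac16\langle z_az_bz_cz_d\rangle
\qquad\text{in }\mathrm{su}(2)\text{ and }\mathrm{su}(3).
\end{equation}
The brackets denote the average over a Gaussian vector with
$\langle z_az_b\rangle=\delta_{ab}$. For matrices in these algebras, $6\Lambda$ is
the Gaussian average of \eqref{ell} with $T_a$ replaced by $z_a$.

\subsection{Two D$0$-branes}

Write $X^i=x^i_a\sigma_a$ and $P^i=\frac12p^i_a\sigma_a$, where $\sigma_a$ are the
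Pauli matrices. The variables $x,p$ are canonical. Introduce the $3\times3$
matrices
\begin{equation}
A_{ab}=x^i_ax^i_b,\qquad B_{ab}=p^i_ap^i_b,\qquad C_{ab}=x^i_ap^i_b,\qquad
Y=B+\mathrm{adj}\,A,
\end{equation}
where $\mathrm{adj}\,A=A^2-A\,\tr A+s\,\mathbb I$ and
$s=\frac12[(\tr A)^2-\tr A^2]$. The Gauss law says that $C$ is symmetric. We put
$h=2\cH=\frac12\tr Y$.

After $T_a=\sigma_a/\sqrt2$ is replaced by $z_a$, the arguments of $\ell$ in
\eqref{Mstr} become $2^{-1/2}$ times
\begin{equation}
e_i=p^i_az_a,\qquad F_{ij}=\epsilon_{abc}z_ax^i_bx^j_c .
\end{equation}
This $F$ has rank at most two, so the last two terms of \eqref{ell} cancel.
Moreover $e^2+\beta^2=z^TYz$ and $|Fe|^2=(z\times Cz)^TA\,(z\times Cz)$.

Let $\Sigma=\langle|Fe|^2\rangle$. In a basis where $C$ is diagonal, with
eigenvalues $c_a$, it equals $A_{11}(c_2-c_3)^2$ plus cyclic permutations. In
invariant form,
\begin{equation}\label{Sigma}
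\Sigma=\tr A\,\left[2\,\tr C^2-(\tr C)^2\right]+2\,\tr C\;\tr AC-3\,\tr AC^2 .
\end{equation}
We also have $\langle(z^TYz)^2\rangle=(\tr Y)^2+2\,\tr Y^2$. Denoting traceless
parts by a hat, we obtain
\begin{equation}\label{Lam2}
192\,\Lambda=(\tr Y)^2+2\,\tr Y^2-4\Sigma
=\tfrac{20}3h^2+2\left(\tr\hat Y^2-2\Sigma\right).
\end{equation}

We now show that the last bracket is a time derivative. Let a dot denote the flow
of $h$, which is $\dot x=p$ and $\dot p=-xR$ with $R=\mathbb I\,\tr A-A$. On the
Gauss constraint surface
\begin{equation}
\dot A=2C,\qquad \dot B=-RC-CR,\qquad \dot C=B-AR=Y-s\,\mathbb I .
\end{equation}
The third equation says that the time derivative of $\hat C$ is $\hat Y$. The
first two give
\begin{equation}
\dot Y=3(AC+CA)-4C\,\tr A-2A\,\tr C+2(\tr A\;\tr C-\tr AC)\,\mathbb I .
\end{equation}
This matrix is traceless, and comparison with \eqref{Sigma} shows that
$\tr\hat C\dot Y=\tr C\dot Y=-2\Sigma$. Hence
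\begin{equation}
\{\tr\hat CY,h\}_{\rm PB}=\tr\hat Y^2-2\Sigma .
\end{equation}
Inserting this in \eqref{Lam2} and using $h=2\cH$, we arrive at
\begin{equation}\label{id}
\Lambda=\frac5{36}\,\cH^2+\Big\{\frac1{48}\tr\hat CY,\ \cH\Big\}_{\rm PB}
\qquad\text{for }\mathrm{SU}(2).
\end{equation}
So \eqref{match} holds on the whole Gauss constraint surface with $\zeta=5/36$
and a polynomial generator. The next subsection shows that no other value is
possible.

\subsection{Periodic solutions and three or more D$0$-branes}

The time average of $\{W,\cH\}_{\rm PB}$ over a periodic solution of the
Yang-Mills equations vanishes. Eq.~\eqref{match} therefore requires
\begin{equation}\label{avg}
\overline\Lambda=\zeta\,\cH^2\qquad\text{on every periodic solution,}
\end{equation}
where the bar denotes the time average. This condition is also insensitive to
perturbative field redefinitions in the Lagrangian, which change the correction by
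total derivatives and by terms vanishing on the leading equations of motion.

Let $n=2$ or $3$, with $n\leq N$, and let $d=n^2-1$. Take an orthonormal basis
$T_i$ of the $\mathrm{su}(n)$ in the upper left block of $\mathrm{su}(N)$. Since
$d\leq9$, we may set
\begin{equation}\label{orb}
X^i=f(t)\,T_i,\qquad P^i=\dot f(t)\,T_i\qquad(i\leq d),\qquad
X^i=P^i=0\qquad(i>d).
\end{equation}
The dot now refers to the flow of $\cH$. For $n=2$ this is the pulsating fuzzy
sphere, whose symmetrized trace dynamics was studied in \cite{RST}.

The Gauss law is satisfied. As $\sum_j[[T_i,T_j],T_j]=2nT_i$, the equations
$\ddot X^i=-\frac1{16}[[X^i,X^j],X^j]$ reduce to $\ddot f=-\frac n8f^3$, whose
solutions are periodic. The energy is
\begin{equation}
\cH=\frac d2(\dot f^2+w),\qquad w=\frac{n}{16}f^4 .
\end{equation}

With $T_a$ replaced by $z_a$ we have $e_i=\dot fz_i$ and
$F_{ij}=\frac14f^2f_{ija}z_a$, so $Fe=0$. The nonzero eigenvalues of $F$ are
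$\pm\frac i4f^2\alpha(z)$, where the $\alpha(z)$ are the differences of the
eigenvalues of $z_aT_a$, one for each pair. They satisfy $\sum\alpha^2=n|z|^2$,
and so $\beta^2=w|z|^2$.

For $n=2$ there is one difference, and $F_{ij}F_{jk}F_{kl}F_{li}=2\beta^4$. For
$n=3$ one difference is the sum of the other two, which implies
$\sum\alpha^4=\frac12(\sum\alpha^2)^2$ and $F_{ij}F_{jk}F_{kl}F_{li}=\beta^4$.
Using $\langle|z|^4\rangle=d(d+2)$ we find, for both values of $n$,
\begin{equation}
\Lambda=\frac{d(d+2)}{48}\left[(\dot f^2+w)^2-(n-2)w^2\right]
=\frac{d+2}{12d}\,\cH^2\left[1-(n-2)\,y^8\right],\qquad y=\frac f{f_{\max}} .
\end{equation}
The time average has weight $\dd y/\sqrt{1-y^4}$. Thus $\overline{y^8}$ is the
ratio of Euler beta functions
$\mathrm B(\frac94,\frac12)/\mathrm B(\frac14,\frac12)=\frac5{21}$, and
\begin{equation}\label{two}
\frac{\overline\Lambda}{\cH^2}=\frac5{36}\quad(n=2),\qquad
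\frac{\overline\Lambda}{\cH^2}=\frac5{48}\cdot\frac{16}{21}=\frac5{63}\quad(n=3).
\end{equation}

For $N=2$ the first solution forces $\zeta=5/36$, and \eqref{id} shows that this
value suffices. For $N\geq3$ both solutions exist at every positive energy, and
\eqref{two} contradicts \eqref{avg}.

We conclude that, once $m$ and $\cM(0)$ are matched, \emph{the bosonic rest frame
dynamics of the mD$0$ action with $N\geq2$ agrees with that of the open string
effective action at order $\alpha'^2$ if and only if}
\begin{equation}\label{final}
N=2\qquad\text{and}\qquad m\,\cM'(0)=\frac59 .
\end{equation}
The function $\cM=\cM(0)+5\cH/(9m)$ is a regular example. The two choices in
\eqref{choices} have $m\cM'(0)=0$ and $1$, so neither agrees with string theory at
this order.

For commuting $\mathrm{SU}(2)$ matrices $\Lambda=\frac14\cH^2$, which would
suggest the eleven-dimensional value $m\cM'(0)=1$. But such motions are
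unbounded, and by \eqref{id} a canonical transformation changes this coefficient.

\subsection{A check from the long range force}

The value $5/9$ can be tested against closed string exchange. This check uses the
standard one-loop and eikonal approximations, and none of the preceding results
depends on it.

The $v^4/r^7$ potential \cite{DKPS,BFSS} gives the $\mathrm{SU}(2)$ matrix model
a phase shift proportional to $E^{9/2}/J^6$ at energy $E$ and large angular
momentum $J$; see e.g.\ \cite{BL}. We take this as the phase shift of the mD$0$
system at mass $\fM(E)$, since $\fM$ and $\cH$ have the same stationary states.

In type IIA supergravity, two D$0$-branes with relative rapidity $\vartheta$ and
impact parameter $b$ acquire a phase proportional to
$(\cosh\vartheta-1)^2/(b^6\sinh\vartheta)$ \cite{Bachas}. Here
$\fM=m\cosh\frac\vartheta2$ and $J=\frac m2b\sinh\frac\vartheta2$, so the phase is
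proportional to $(\fM^2-m^2)^{9/2}/(\fM J^6)$. The two phases have the same
dependence on the mass if
\begin{equation}
E\ \propto\ (\fM^2-m^2)\,\fM^{-2/9}\ \propto\
\Delta\left(1+\frac{5\Delta}{18m}+\dots\right).
\end{equation}
With $\cM=2E/\Delta$ this gives $\cM=\cM(0)+5E/(9m)+\dots$, in agreement with
\eqref{final}.

\section{Conclusions and discussion}

We have quantized the complete ten-dimensional mD$0$ action for any number of
branes and any regular function $\cM$. The shift \eqref{f} of the center of mass
time makes the matrices canonical. In the resulting basis the constraints are
conjugate to free derivatives, and the superfield equations \eqref{FT} have the
general solution \eqref{sol}. The spectrum is determined by that of the BFSS
Hamiltonian, and the D$0$-brane multiplet of \cite{BST} is its BPS part. The
equations are linear in $\Xi$. They contain the interactions among the $N$
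constituents, but no coupling to the massless supergravity fields.

The comparison with string theory separates $N=2$ from $N\geq3$. For two branes
the first string correction is equivalent to a function of the Hamiltonian, so
the mD$0$ action with \eqref{final} provides a Lorentz invariant,
$\kappa$-symmetric and quantizable completion of it. For more branes no choice of
$\cM$ reproduces this correction. A covariant action for them must contain further
invariants of the matrices, and \eqref{two} gives two numbers against which any
proposal can be tested.

We have not compared the fermionic terms of order $\alpha'^2$, nor any terms of
higher order. In particular, we do not claim that some $\cM$ describes two
D$0$-branes exactly. Order $\alpha'^3$ is the natural next test, and averages over
periodic solutions can be used there in the same way.

\appendix
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

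\section{The SYM supercharges and their domains}
\label{app:sym}

The canonical rescaling $X=-4^{1/3}\mathsf x$, $P=-4^{-1/3}\mathsf p$,
$\Psi=\psi/\sqrt8$ turns \eqref{nu} and \eqref{H} into
$\nu_q=2^{-1/6}\mathsf Q_q$ and $\cH=2^{-4/3}\mathsf H$, where
\begin{align}
\mathsf Q_q&=(\gamma^i\psi^a)_q\,\mathsf p^{ia}
+\tfrac12f_{abc}(\gamma^{ij}\psi^a)_q\,\mathsf x^{ib}\mathsf x^{jc},\qquad
\{\psi^a_q,\psi^b_p\}=\delta^{ab}\delta_{qp},\\
\mathsf H&=\tfrac12\mathsf p^{ia}\mathsf p^{ia}
+\tfrac14\left(f_{abc}\mathsf x^{ib}\mathsf x^{jc}\right)^2
+\tfrac i2f_{abc}\,\mathsf x^{ic}\,\psi^a\gamma^i\psi^b .
\end{align}
These are the standard supercharges and Hamiltonian of the matrix model. Their
algebra \cite{dWHN},
\begin{equation}
\{\mathsf Q_q,\mathsf Q_p\}=2\delta_{qp}\mathsf H+2\gamma^i_{qp}\mathsf x^{ia}G^a,
\qquad [\mathsf H,\mathsf Q_q]\propto\psi^a_qG^a,
\end{equation}
is Eq.~\eqref{alg}.

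Each $\nu_q$ is a symmetric first order differential operator on Euclidean space,
with smooth coefficients and constant principal symbol. By Chernoff's theorem
\cite{Chernoff}, all powers of such an operator are essentially self-adjoint on
smooth functions of compact support. The projector on $\mathrm{SU}(N)$ singlets
commutes with $\nu_q$ and preserves these functions, so the same holds in $\cV_N$.

On the singlet core $\nu_q^2=2\cH$ for each $q$, and this relation therefore holds
for the self-adjoint closures. Consequently $\cH\geq0$, and $\cH$ is the operator
defined by closing the supercharge quadratic form, which is the one used in
\cite{OA1,OA2}. Each $\nu_q$ commutes with the spectral projections of $\cH$, and
is bounded by $\sqrt{2E}$ on the subspace $\cH\leq E$.

Finally, all the $\nu_q$ have the same graph norm. The identity
\begin{equation}
\langle\nu_q\phi,\nu_p\phi'\rangle+\langle\nu_p\phi,\nu_q\phi'\rangle
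=4\delta_{qp}\langle\cH^{1/2}\phi,\cH^{1/2}\phi'\rangle
\end{equation}
thus extends from the core to the domain of $\cH^{1/2}$. It gives
$\{\nu_q,\nu_p\}=4\cH\delta_{qp}$ on vectors of bounded energy.

\section{Necessity of the regularity condition}
\label{app:reg}

Let $N\geq2$ and let $\cM$ be any smooth positive function. We set the fermions
to zero and do not perform the shift \eqref{f}. With $t=x\cdot u^0$ the Lagrangian
is
\begin{equation}
\mathcal L=\fM\,\dd t-\cK\,\dd\ln\cM+\left[\xi^i\Omega^i+\tr P^i\D X^i\right].
\end{equation}
Restrict to the part of the Gauss constraint surface on which
$\mathrm{SU}(N)/\mathbb Z_N$ acts freely, and divide by this group and by
$\mathrm{Spin}(9)$. The square bracket then defines a symplectic form $\omega$ on
a manifold $\mathcal P$ of dimension $2r$. The presymplectic form of the model on
$\mathbb R\times\mathcal P$ is
\begin{equation}
\varpi=\omega+\dd\cH\wedge\left(\fM'\dd t+\frac{\cM'}{\cM}\dd\cK\right).
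\end{equation}
Write $\cH=T+V$, with $T$ the kinetic and $V$ the potential energy. Then
$\{\cK,\cH\}_{\rm PB}=2T-4V$, and
\begin{equation}\label{top}
\varpi^r=\left(1+\frac{\cM'}{\cM}(2T-4V)\right)\omega^r
+r\,\fM'\,\omega^{r-1}\wedge\dd\cH\wedge\dd t .
\end{equation}
The rank is maximal unless both terms vanish. If $\fM'\neq0$, the second term
vanishes only where $\dd\cH=0$. At such points $\{\cK,\cH\}_{\rm PB}=0$ and the
first term equals $\omega^r$. So the rank is constant for regular $\cM$.

Suppose that $\cM$ is not regular. Since $\fM'(0)=2/\cM(0)>0$, there is an $E>0$
with $\fM'(E)=0$, that is, with $\cM'/\cM=1/E$. On the surface $\cH=E$,
Eq.~\eqref{top} becomes
\begin{equation}
\varpi^r=\frac{3(T-V)}E\,\omega^r .
\end{equation}
Take $X^1$ diagonal with distinct eigenvalues, $X^2$ with no vanishing
off-diagonal entry, and $P^i$ equal to a common multiple of $X^i$. The Gauss law
holds, the stabilizer is $\mathbb Z_N$, and $V>0$. By scaling we can reach any
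values $T\geq0$, $V>0$. The rank drops at $T=V=E/2$ and is maximal at nearby points
with $T\neq V$. Hence it is constant only for regular $\cM$.

The first bracket in \eqref{top} is the bosonic part of the denominator in the
$\kappa$-symmetry transformations of \cite{BS1}. For the eleven-dimensional choice
in \eqref{choices} one has $\cH\cM'/\cM=(\fM-m)/(2\fM)$, so this denominator has
zeros once $\fM\geq2m$. By \eqref{top} the system is still regular there. The
zeros only mark the points at which $t$ fails to be a good time coordinate.

\end{document}
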